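\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Vt}{\widetilde{V_R}}
\newcommand{\Vh}{\widehat{V_R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Growth of the adapted renormalized volume]{Growth of the Adapted Renormalized Volume of Hyperbolic 3-Manifolds with Compressible Boundary}
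\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giovannini adapted the renormalized volume to convex co-compact hyperbolic $3$-manifolds with compressible boundary, and bounded it from below by a constant depending on the boundary. We replace this constant by a lower bound that grows linearly with a Weil-Petersson distance, and we prove a matching upper bound. For a handlebody, both the adapted renormalized volume and the convex core volume are comparable to the distance from the strata of disk systems cutting it into solid tori and balls. This extends Brock's theorem on quasi-Fuchsian manifolds to Schottky manifolds.

We also show that the two volumes differ by at most a universal multiple of the Euler characteristic. This order is optimal, since on handlebodies the adapted renormalized volume takes negative values proportional to the genus. Finally, we show that it is not Weil-Petersson Lipschitz, while the differential of a truncated version has universally bounded supremum norm.
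\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

A convex co-compact hyperbolic structure on a $3$-manifold $M$ is determined by its conformal boundary $X$, a point of the Teichm\"uller space $\T$ of $\Sigma=\partial\overline M$. We write $\chi=\chi(\Sigma)$, and $d$ for the Weil-Petersson distance. Two volumes are attached to $X$: the volume $V_C(X)$ of the convex core and the renormalized volume $V_R(X)$.

When $\Sigma$ is incompressible, $V_R$ is non-negative and differs from $V_C$ by at most a universal multiple of $|\chi|$ \cite{Sch,BC,BBB1}. The growth of these volumes is known in two main cases. Brock \cite{Bro} proved that the core volume of a quasi-Fuchsian manifold is comparable to the distance between its two conformal boundaries. Bridgeman, Brock and Bromberg \cite{BBB2} proved that, on an acylindrical manifold, the excess of volume over its minimum is comparable to the distance from the structure with totally geodesic core boundary.

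When $\Sigma$ is compressible, $V_R$ tends to $-\infty$ as a compressible curve is pinched \cite{BC,SW,CG}. Giovannini introduced the following correction.

\begin{defi}[\cite{Gio}]
The \emph{adapted renormalized volume} is
\[\Vt(X)=V_R(X)+\Lc(X),\qquad \Lc(X)=\max_m\sum_{\gamma\in m}\frac{\pi^3}{\ell_\gamma(X)},\]
where $m$ ranges over the multicurves, possibly empty, all of whose components are compressible.
\end{defi}

She proved that $\Vt$ is bounded from below, and that $|\Vt-V_C|$ is bounded, by constants depending on the topology of $\Sigma$ \cite[Theorems 4.10 and 4.16]{Gio}. Our main result determines how $\Vt$ grows.

Given a compressible multicurve $m$, cut $\overline M$ along disjoint disks bounded by $m$ and discard the balls and solid tori. Call the result $M_m$. We say that $m$ is \emph{reducing} if $M_m$ is empty or has incompressible boundary. Let $\T_m$ be the stratum of the Weil-Petersson completion where $m$ is pinched. Filling in the punctures of $Y\in\T_m$ gives a conformal structure $Y^\bullet$ on $\partial M_m$. For $t>0$ set
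\[\Phi_t(X)=\inf\big\{V_C(M_m,Y^\bullet)+t\,d(X,Y)\ \big|\ m\text{ reducing},\ Y\in\T_m\big\},\]
the empty manifold having volume zero.

\begin{customthm}{\ref{main}}
There are $a,B>0$ depending only on $\chi$, and a universal $C$, such that for every convex co-compact $M$ and every $X\in\T$
\[\Phi_a(X)-B\ \le\ \Vt(X)\ \le\ \Phi_{C\sqrt{|\chi|}}(X)+B.\]
The same estimates hold for $V_C(X)$.
\end{customthm}

The volume term in $\Phi_t$ only involves manifolds with incompressible boundary. If their components are acylindrical or products, it is estimated by the results of \cite{Bro,BBB2} recalled above. For handlebodies it vanishes.

\begin{customcor}{\ref{handle}}
Let $M$ be a handlebody of genus $g\ge2$. Let $\mathcal R$ be the union of the strata of the compressible multicurves that cut $M$ into solid tori and balls. Then for every $X\in\T$
\[a\,d(X,\mathcal R)-B\ \le\ \Vt(X)\ \le\ C\sqrt g\,d(X,\mathcal R)+Cg,\]
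with $a,B>0$ depending only on $g$, and $C$ universal. The same estimates hold for $V_C(X)$.
\end{customcor}

An upper bound of this form is \cite[Corollary 4.17]{Gio}, which builds on \cite{VP}. To our knowledge the lower bound is new, also for $V_C$. Brock and Souto announced an analogous comparison for closed manifolds, in terms of the pants distance of a Heegaard splitting; it is described in \cite[Section 8]{Sou}. The idea of bounding a distance by the amount that $V_R$ can be decreased comes from \cite{BBB2}, where it is also conjectured that a surgered gradient flow detects compressing disks. We use a discrete descent in place of that flow.

Next, we find the optimal dependence on the topology in Giovannini's two bounds.

\begin{customthm}{\ref{compare}}
There is a universal $C$ such that $|\Vt-V_C|\le C|\chi|$ for every convex co-compact $M$. In particular $\Vt\ge-C|\chi|$.
\end{customthm}

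The incompressible case suggests the stronger statement $\Vt\ge0$. It is false, and the linear order above cannot be improved.

\begin{customthm}{\ref{negative}}
On the handlebody of genus $g\ge2$ there are structures $X_n$ with $V_C(X_n)=0$ and
\[\limsup_{n\to\infty}\Vt(X_n)\le(2g-2)\kappa,\qquad \kappa=\pi\Big(12\zeta'(-1)+\frac73\log2\Big)=-1.155\ldots\]
\end{customthm}

We expect $(2g-2)\kappa$ to be the infimum, but we do not prove this. Also, the constants $a$ and $B$ above come from a compactness argument and are not explicit.

Finally, we need a Lipschitz estimate. Theorem 4.12 and Corollaries 4.13 and 4.14 in the arXiv version of \cite{Gio} state that $d\Vt$ is bounded in the supremum and Weil-Petersson norms, and that $\Vt$ is Lipschitz. Proposition \ref{notlip} shows that these statements fail whenever $\Sigma$ is compressible, because of the long curves in the maximum. We therefore use the function $\Vh$ of Definition \ref{trunc}, which only counts short curves.

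\begin{customthm}{\ref{lip}}
The function $\Vh$ is smooth, and there is a universal $C$ such that $0\le\Vt-\Vh\le C|\chi|$ and $\|d\Vh\|_\infty\le C$. In particular $\Vh$ is $C\sqrt{|\chi|}$-Lipschitz for the Weil-Petersson metric.
\end{customthm}

\subsection{Outline of the paper}
Section \ref{prelim} collects the background and the estimates on thin tubes. In Section \ref{seccomp} we compare $\Vt$ with $V_C$ and construct the negative examples. Section \ref{seclip} deals with the Lipschitz property. In Section \ref{secgrowth} we prove the descent statement (Proposition \ref{descent}), and deduce Theorem \ref{main} by cutting along disks. Our proofs do not rely on the results of \cite{Gio}.

\section{Preliminaries}\label{prelim}

Manifolds are oriented and may be disconnected. Each component has non-empty boundary, made of surfaces of genus at least $2$. A multicurve has at most $3|\chi|/2$ components. The letter $C$ and the symbol $O(\cdot)$ refer to universal constants, while $a$ and $B$ are positive constants depending only on $\chi$. All of them may change from line to line.

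\subsection{The Schwarzian derivative}
Write a component of $M$ as $\mathbb H^3/\Gamma$, with limit set $\Lambda$ and domain of discontinuity $\Omega$. Let $\rho$ be the hyperbolic length element of $X$ and $dA$ its area form. Let $\Sc$ be the quadratic differential on $X$ given by the Schwarzian derivatives of the universal coverings $\mathbb H^2\to\Omega$. Its $L^p$ norms are those of the function $\|\Sc\|=|\Sc|/\rho^2$, and the $L^2$ norm is dual to the Weil-Petersson norm. By \cite{TT,KS},
\begin{equation}\label{var}dV_R(\mu)=\re\int_X\Sc\mu,\end{equation}
and $i\partial\bar\partial V_R$ is a universal multiple of the Weil-Petersson K\"ahler form. By \cite[Lemma 5.1]{KM}, at a point where $\Omega$ has injectivity radius $r$,
\begin{equation}\label{km}\|\Sc\|\le\tfrac32\coth^2(r/2).\end{equation}

\subsection{The Thurston metric}
The \emph{Thurston metric} $\tau$ is the pointwise infimum of the hyperbolic length elements of the round disks in $\Omega$. It is $C^{1,1}$, it has non-positive curvature, and $\tau\ge\rho$ \cite{KP}. Put $w=\log(\tau/\rho)\ge0$, and let $\nu=\Delta\log\tau$ be minus its curvature measure. This is a positive measure of mass $2\pi|\chi|$ on $X$. If $L(\beta)$ is the length of the bending lamination of the convex core, then \cite{Sch,BBB1}
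\begin{equation}\label{area}\operatorname{Area}(\tau)=2\pi|\chi|+L(\beta),\qquad W(\tau)=V_C-\tfrac14L(\beta).\end{equation}
Here $W$ is the $W$-volume, normalized as in \cite{BBB1,Gio}, and $V_R=W(\rho)$.

\begin{lem}\label{identity}
$\displaystyle V_R=V_C-\frac14L(\beta)-\frac14\int_Xw\,(dA+d\nu)$.
\end{lem}

\begin{proof}
For smooth $w$, the Polyakov formula (see \cite{KS,BVP}) reads
\[W(e^w\rho)-W(\rho)=\frac14\int_X\big(2w-|\nabla w|^2\big)dA.\]
It extends to our $w$ by mollification. Indeed, the mollified metrics are bounded in $C^2$ and converge in $C^1$. After one fixed rescaling, their Epstein surfaces are therefore convex and converge to that of the rescaled $\tau$, and $W$ is continuous on compact convex sets. Since $\Delta w\,dA=d\nu-dA$, we have $\int|\nabla w|^2dA=\int w\,(dA-d\nu)$. Now use \eqref{area}.
\end{proof}

\subsection{The Weil-Petersson completion}
We use the following facts.
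\begin{itemize}
\item[(W1)] The completion $\overline\T$ is the union of the strata $\T_m$. Near a point of $\T_m$, its topology is given by Fenchel-Nielsen coordinates for a pants decomposition containing $m$, with the twists along $m$ forgotten. Its quotient by the mapping class group is compact \cite{Mas,Wol}.
\item[(W2)] The stratum of a pants decomposition $P$ is a point $N_P$, and $d(X,N_P)^2\le C\sum_{\gamma\in P}\ell_\gamma(X)$ \cite{Wol2}.
\item[(W3)] Every point of $\overline\T$ has a pants decomposition of length at most $B$, containing its nodes and all its geodesics of length at most $1$ \cite[Chapter 5]{Bus}.
\item[(W4)] The pants graph is connected, and $P\mapsto N_P$ is a quasi-isometry from it to $\overline\T$ \cite{Bro}. We denote its distance by $d_{\mathcal P}$.
\end{itemize}

\subsection{Thin tubes}
Let $\gamma$ be a simple closed geodesic of length $\ell\le1/10$. On its annular cover we use the coordinate $u=x+iy$, with $x\in\mathbb R/\mathbb Z$ and $0<y<\pi/\ell$, and the \emph{depth} $s=\min(y,\pi/\ell-y)$. Then
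\begin{equation}\label{rho}\rho=\frac{\ell}{\sin(\ell y)}|du|,\qquad \max\Big(\ell,\frac1s\Big)\le\frac{\rho}{|du|}\le\frac\pi{2s}.\end{equation}
The region $\{s>1/2\}$ lies in the standard collar of $\gamma$. These collars are embedded and pairwise disjoint, and a simple geodesic other than $\gamma$ meets the collar only in arcs that cross $\gamma$ \cite[Chapter 4]{Bus}.

By Fourier expansion in $x$, a holomorphic function on $\{s\ge3/4\}$ that is $O(1)$ on the boundary equals its mean value over a horizontal circle plus $O(e^{-2\pi s})$, for $s\ge1$.

The estimate for $\Sc$ in the next lemma is a variant of \cite[Theorem 1.1]{CG}.

\begin{lem}\label{tube}
There are universal $s_0\ge1$ and $0<\ell_0\le1/10$ with the following properties. Call $\gamma$ \emph{short} if $\ell\le\ell_0$, and call $A_\gamma=\{s\ge s_0\}$ its \emph{tube}.
\begin{enumerate}
\item If $\gamma$ is short and compressible, then on $A_\gamma$
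\[\Sc=\Big(2\pi^2+\frac{\ell^2}2+O(e^{-2\pi s})\Big)du^2,\qquad \tau=2\pi\big(1+O(e^{-2\pi s})\big)|du|.\]
Up to a M\"obius transformation, $0,\infty\in\Lambda$ and a lift of $A_\gamma$ to $\Omega$ contains $\{1/2\le|z|\le2\}$.
\item Outside the tubes of the short compressible curves, $\|\Sc\|\le C$ and $w\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The collar lifts to an essential annulus of $\Omega$, so there are limit points on both sides of it. Put them at $0$ and $\infty$. The lift of $\{s>1/2\}$ is then $z=e^{2\pi ih(u)}$, where $h$ is injective on the strip and $h(u+1)=h(u)+1$. Koebe's quarter theorem gives $|h'|\le16$ for $s\ge3/4$. Since $h'$ has mean $1$, we get $h'=1+O(e^{-2\pi s})$.

The Schwarzian of $z$ with respect to $u$ is $2\pi^2h'^2$ plus that of $h$. The Schwarzian of the Fuchsian coordinate $e^{\ell u}$ is $-\ell^2/2$. Subtracting gives the formula for $\Sc$, if $s_0$ is large.

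Moreover $h(u)-u$ is constant up to $O(1)$ on $\{s\ge1\}$. So a point $z_0$ of depth $s\ge s_0$ has the annulus $\{|z_0|/K<|z|<K|z_0|\}$ inside the lifted collar, with $K=e^{2\pi s}/C>1$. For the same reason the lifted tube contains the required round annulus, after rescaling, if $\ell_0$ is small. The disk with diameter $[z_0/K,Kz_0]$ gives $\tau\le\frac{K+1}{K-1}|dz/z|$ at $z_0$. Conversely $\tau\ge|dz/z|$, since every round disk in $\Omega$ lies in a half-plane with $0$ on its boundary. As $|dz/z|=2\pi|h'du|$, the formula for $\tau$ follows.

(2) A sufficiently short non-trivial loop in $\Omega$ projects into the tube of a short curve $\gamma$, and represents a power of $\gamma$. Since $\Gamma$ is torsion-free, $\gamma$ is trivial in $\Gamma$, hence compressible. So outside the tubes of the short compressible curves, the injectivity radius of $\Omega$ has a universal lower bound. Apply \eqref{km} to bound $\Sc$, and the quarter theorem to bound $w$.
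\end{proof}

\section{Comparison with the convex core volume}\label{seccomp}

\subsection{A linear bound}
Bounds depending on the topology for the difference $V_R-W(\tau)$ go back to \cite[Theorem A.6]{SW}.

\begin{thm}\label{compare}
There is a universal $C$ such that $|\Vt-V_C|\le C|\chi|$ for every convex co-compact $M$. In particular $\Vt\ge-C|\chi|$.
\end{thm}

\begin{proof}
The short compressible curves form a multicurve $m_0$. Put $\Lc_0=\sum_{\gamma\in m_0}\pi^3/\ell_\gamma$. Any other curve contributes at most $\pi^3/\ell_0$ to $\Lc$, so
\begin{equation}\label{L0}0\le\Lc-\Lc_0\le C|\chi|.\end{equation}
By Lemma \ref{tube}, the $\tau$-area of $A_\gamma$ is $4\pi^3/\ell_\gamma+O(1)$ for $\gamma\in m_0$, and the rest of $X$ has $\tau$-area $O(|\chi|)$. Hence $L(\beta)/4=\Lc_0+O(|\chi|)$ by \eqref{area}. By Lemma \ref{identity}, it remains to show that $\int w\,(dA+d\nu)\le C|\chi|$.

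Outside these tubes, $w\le C$ and the measure has mass at most $4\pi|\chi|$. On a tube, $w\le\log s+C$ and $dA\le Cs^{-2}dx\,dy$, so $\int_{A_\gamma}w\,dA\le C$. For $t\ge s_0+1$, take a cutoff $\psi(y)$ equal to $1$ on $\{s\ge t\}$ and supported in $\{s\ge t-1\}$, with $|\psi''|\le C$. Then
\[\nu(\{s\ge t\})\le\int\psi''\log\frac{\tau}{2\pi|du|}\,dx\,dy\le Ce^{-2\pi t}.\]
Thus $\int_{A_\gamma}w\,d\nu\le C\nu(A_\gamma)+C$. Summing over $m_0$ concludes the proof.
\end{proof}

\subsection{Negative values}

\begin{thm}\label{negative}
On the handlebody of genus $g\ge2$ there are structures $X_n$ with $V_C(X_n)=0$ and $\limsup\Vt(X_n)\le(2g-2)\kappa$, where $\kappa=\pi\big(12\zeta'(-1)+\frac73\log2\big)$.
\end{thm}

\begin{proof}
\emph{The manifolds.} For small $\delta>0$ consider the circles
\[c_1=\{\re z=0\},\quad c_2=\{|z|=1/\delta\},\quad c_3\text{ with diameter }[1/2,\,2/\delta^2],\quad c_4=\{|z|=\delta\}.\]
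In the upper half-plane they bound a right-angled pentagon, together with the common perpendicular of $c_3$ and $c_4$. The length $e$ of this perpendicular satisfies $\cosh e\sim1/(2\delta)$, so $e=\log(1/\delta)+o(1)$ as $\delta\to0$.

Reflect the pentagon in $c_4$, and double the resulting hexagon along the sides coming from $c_1$ and $c_3$. This gives a pair of pants with one boundary of length $4e$ and two equal boundaries coming from $c_2$. Glue $g-1$ copies cyclically along the latter, without twisting. The Fuchsian group $\Gamma$ of the resulting surface has index $4(g-1)$ in the group generated by the four reflections. The manifold $\mathbb H^3/\Gamma$ is a handlebody of genus $g$, with
\[V_C=0,\qquad L(\beta)/4=(g-1)\pi\log(1/\delta)+o(1).\]
Its conformal boundary $X$ is made of $4(g-1)$ copies of the region $D$ of $\{\re z>0,\ \delta<|z|<1/\delta\}$ lying outside $c_3$.

As $\delta\to0$, the region $D$ tends to the strip $\{0<\re z<1/2\}$, and $\Lambda$ tends to $\mathbb Z\cup\{\infty\}$ in the Hausdorff topology. Hence the universal covering maps converge \cite{Hej}, the metrics $\rho$ and $\tau$ converge locally uniformly to those of $\mathbb C\setminus\mathbb Z$, and $\nu$ converges weakly. Let $I$ be the integral $\int w\,(dA+d\nu)$ over the thrice-punctured sphere $E=(\mathbb C\setminus\mathbb Z)/\mathbb Z$. Since $w\ge0$,
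\begin{equation}\label{fatou}\liminf\int_Xw\,(dA+d\nu)\ge(2g-2)I.\end{equation}
We uniformize $E$ by $\lambda(\omega)=1-e^{2\pi iz}$, where $\lambda(\omega)\sim16e^{i\pi\omega}$ is the modular function.

\emph{The term $\Lc$.} The circle $c_4$ gives $g-1$ compressible geodesics of $X$, of the same length $\ell\to0$. The circle $c_2$ gives $2g-2$ incompressible curves, whose lengths also tend to $0$. Together they form a pants decomposition. All other curves become long, so $\Lc=(g-1)\pi^3/\ell+o(1)$.

The annulus $\{\delta\le|z|<1/2\}\subset\Omega$ lifts to the half $\{y\le\pi/(2\ell)\}$ of the annular cover of $c_4$. There $y$ is harmonic, has flux $1$, and equals $\pi/(2\ell)$ on $c_4$. So its mean on $|z|=1/4$ is $\frac{\pi}{2\ell}-\frac1{2\pi}\log\frac1{4\delta}$. The geodesic loop based at $z$ and homotopic to $c_4$ has length $t$ with $\sinh(t/2)=\sinh(\ell/2)/\sin(\ell y)$. In the limit this relation becomes $\sinh(t/2)=1/\im\omega$. Hence $y\to\frac12\im\omega$ uniformly on $|z|=1/4$. The mean of $\frac12\im\omega$ on $|z|=r$ is $\frac1{2\pi}\log\frac8{\pi r}$. Therefore $\pi^3/\ell=\pi\log\frac{8}{\pi\delta}+o(1)$. By Lemma \ref{identity} and \eqref{fatou},
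\begin{equation}\label{limsup}\limsup_{\delta\to0}\Vt\le(2g-2)\Big(\frac\pi2\log\frac8\pi-\frac I4\Big).\end{equation}

\emph{The integral $I$.} Write $\rho=e^\phi|dz|$ and $\tau=e^\psi|dz|$ on $E$. On $\{0\le\re z\le1\}$, we have $e^\psi=1/|z(1-z)|$ in the disk with diameter $[0,1]$, and $e^\psi=1/|\im z|$ outside it. So $\nu$ is the hyperbolic area of two ideal triangles, and
\[\int_E\psi\,d\nu=-2\int_0^1\frac{1+\log\sqrt{x(1-x)}}{\sqrt{x(1-x)}}\,dx=2\pi(2\log2-1).\]
Let $E_T$ be obtained from $E$ by removing the horoball $\{\im\omega>T/\pi\}$ and its analogues at the other two cusps. Near $z=0$, we have $\psi=-\log|z|$ and $\phi=-\log|z|-\log\log\frac8{\pi|z|}$, up to $O(|z|)$. At the other two cusps, $\phi$ and $\psi$ are $O(\log T)$ and their derivatives are $O(1/T)$ on $\partial E_T$. Green's formula gives
\[\int_{E_T}(\psi\,dA-\phi\,d\nu)=2\pi(\log T-1)+o(1).\]
Let $\eta$ be Dedekind's function. The classical identity $|\lambda'|=2^{4/3}\pi|\lambda(1-\lambda)|^{2/3}|\eta|^4$ gives
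\[\phi=-\tfrac13\log2-\tfrac23\log|\lambda|+\tfrac13\log|1-\lambda|-\log\big(\im\omega\,|\eta|^4\big).\]
The two middle terms integrate to zero on $E_T$, by the symmetries of the thrice-punctured sphere.

For the last term, let $\mathcal F_H$ be the standard fundamental domain of the modular group, cut at height $H$. Let $\mathcal E(\omega,\sigma)$ be the Eisenstein series, with constant term $(\im\omega)^\sigma+\varphi(\sigma)(\im\omega)^{1-\sigma}$. Green's formula and Kronecker's limit formula give
\[\int_{\mathcal F_H}\mathcal E\,dA=\frac{H^{\sigma-1}}{\sigma-1}-\varphi(\sigma)\frac{H^{-\sigma}}\sigma,\qquad
\mathcal E=\frac3\pi\Big(\frac1{\sigma-1}+2k-\log\big(\im\omega\,|\eta|^4\big)\Big)+O(\sigma-1),\]
where $k=1-12\zeta'(-1)-\log4\pi$. Comparing constant terms at $\sigma=1$,
\[\int_{\mathcal F_H}\log\big(\im\omega\,|\eta|^4\big)dA=\frac\pi3(2k-\log H)+o(1).\]
As $E_T$ consists of six copies of $\mathcal F_{T/\pi}$, we get $\int_{E_T}\phi\,dA=-\frac{2\pi}3\log2-4\pi k+2\pi\log\frac T\pi+o(1)$. Since $w=\psi-\phi$, the three integrals combine to
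\[I=\tfrac{14\pi}3\log2-4\pi+4\pi k+2\pi\log\pi.\]
With this value, the right-hand side of \eqref{limsup} is $(2g-2)\kappa$.
\end{proof}

\section{The Lipschitz property}\label{seclip}

\begin{defi}\label{trunc}
Fix once and for all a smooth function $F$ with $0\le F(\ell)\le\pi^3/\ell$, equal to $\pi^3/\ell$ for $\ell\le\ell_0/2$ and to $0$ for $\ell\ge\ell_0$. The \emph{truncated adapted volume} is
\[\Vh(X)=V_R(X)+\sum_{\gamma\text{ compressible}}F(\ell_\gamma(X)).\]
\end{defi}

The cancellation between $\Sc$ and Gardiner's formula in the next proof is the one used in \cite{Gio}.

\begin{thm}\label{lip}
The function $\Vh$ is smooth, $0\le\Vt-\Vh\le C|\chi|$, and $\|d\Vh\|_\infty\le C$. In particular $\Vh$ is $b$-Lipschitz for the Weil-Petersson metric, with $b=C\sqrt{|\chi|}$, and it extends continuously to $\overline\T$.
\end{thm}

\begin{proof}
The sum is locally finite, and the first estimate follows as in \eqref{L0}. By Gardiner's formula \cite{Gar}, the lift of $d\ell_\gamma$ to $\mathbb H^2$ is $\frac2\pi\sum\theta_{\tilde\gamma}$. The sum runs over the lifts $\tilde\gamma$ of $\gamma$, and $\theta_{\tilde\gamma}=\ell_\gamma^2du^2$ in the coordinate attached to $\tilde\gamma$. The norm of $\theta_{\tilde\gamma}$ at $z$ is $\cosh^{-2}\operatorname{dist}(z,\tilde\gamma)$.

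Fix $z\in\mathbb H^2$, and consider the lifted standard collars of all short compressible curves. If the collar of $\tilde\gamma$ is at distance $t>0$ from $z$, then $\|\theta_{\tilde\gamma}(z)\|\le C\ell_\gamma^2e^{-2t}$. Since $|F'(\ell)|\le C/\ell^2$, this lift contributes at most $Ce^{-2t}$ to $\|d\Vh(z)\|$. Its collar contains a unit ball centered at distance $t+1$ from $z$, and these balls are disjoint. So all such lifts together contribute at most $C\int_{\mathbb H^2}e^{-2\operatorname{dist}(z,\cdot)}dA\le C$.

At most one collar contains $z$. If there is none, then $\|\Sc(z)\|\le C$ by Lemma \ref{tube}. Otherwise we must bound $\Sc+\frac2\pi F'(\ell)\ell^2du^2$. If $\ell\le\ell_0/2$ and $s\ge s_0$, this equals $(\ell^2/2+O(e^{-2\pi s}))du^2$, which has bounded norm by \eqref{rho}. In the remaining cases $s\le C$, and each of the two terms has bounded norm.

Finally, $\|d\Vh\|_2\le\sqrt{2\pi|\chi|}\,\|d\Vh\|_\infty$.
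\end{proof}

\begin{prop}\label{notlip}
If $\Sigma$ is compressible, then $\Vt$ is not Lipschitz for the Weil-Petersson metric, and $d\Vt$ is unbounded in both the $L^2$ and the $L^\infty$ norm.
\end{prop}

\begin{proof}
There is a pants decomposition $P$ with no compressible curve. Indeed, on each component of $\Sigma$, the rational homology classes that vanish in $M$ form an isotropic, hence proper, subspace. Take a decomposition by non-separating curves. Since the integral symplectic group is Zariski dense, some mapping class moves all their classes off this subspace.

Let $X_\epsilon$ have all lengths along $P$ equal to $\epsilon$, and zero twists. Every compressible curve crosses $P$, so $\Vt-\Vh=\Lc$ at $X_\epsilon$ for small $\epsilon$, and $\Lc(X_\epsilon)\to0$. A fixed compressible curve has length at most a constant times $\log(1/\epsilon)$. Hence $\Lc(X_\epsilon)\ge c/\log(1/\epsilon)$ for some $c>0$. But $d(X_\epsilon,N_P)\le B\sqrt\epsilon$ by (W2). So $\Vt-\Vh$ is not Lipschitz, and by Theorem \ref{lip} neither is $\Vt$.

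A $K$-quasiconformal map changes lengths by a factor at most $K$, so $\Vt$ is locally Lipschitz. A bound on its differential, at the points where it exists, would therefore make it Lipschitz.
\end{proof}

\section{Growth of the adapted renormalized volume}\label{secgrowth}

\subsection{Descent to a short compressible curve}
We denote by $U(X,r)$ the open Weil-Petersson ball in $\T$. We call it \emph{free} if none of its points has a short compressible curve. On a free ball, $\Vh=V_R$ and $\|\Sc\|_\infty\le C$.

The first lemma is Nehari's argument \cite{Neh}, applied along a single geodesic.

\begin{lem}\label{nehari}
Every compressible geodesic $\gamma$, parameterized by arc length, has a point where $\re\Sc(\dot\gamma,\dot\gamma)\ge1/2$.
\end{lem}

\begin{proof}
Assume $\infty\in\Lambda$. Lift $\gamma$ to $t\mapsto ie^t$ in $\mathbb H^2$, and let $f(t)$ be its image in $\Omega$. Then $f$ is periodic, with Schwarzian $\Sc(\dot\gamma,\dot\gamma)-\frac12$. The function $\psi=(f')^{-1/2}$ is periodic up to sign, and it solves $\psi''+\frac12\big(\Sc(\dot\gamma,\dot\gamma)-\frac12\big)\psi=0$. Multiplying by $\bar\psi$ and integrating over a period,
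\[\int\Big(\re\Sc(\dot\gamma,\dot\gamma)-\frac12\Big)|\psi|^2=2\int|\psi'|^2\ge0.\qedhere\]
\end{proof}

\begin{lem}\label{drop}
For every $\eta>0$ there is $c(\eta)>0$, depending only on $\eta$ and $\chi$, with the following property. If $U(Z,1)$ is free and $\|\Sc\|_1\ge\eta$ at $Z$, then $\inf_{U(Z,1)}V_R\le V_R(Z)-c(\eta)$.
\end{lem}

\begin{proof}
Let $\mu=\overline\Sc/|\Sc|$, and $\mu=0$ where $\Sc$ vanishes. Let $Z_t$ be the deformation of $Z$ by $t\mu$. For $|t|\le1/2$, this holomorphic disk has Weil-Petersson speed at most $B$. So it stays in $U(Z,1)$ for $|t|\le t_0$, with $t_0>0$ depending only on $\chi$.

On that disk, $f(t)=V_R(Z_t)$ satisfies $|\nabla f|\le B$ by \eqref{var}. It satisfies $|\Delta f|\le B$ because $V_R$ is a K\"ahler potential. By interior elliptic estimates, $\nabla f$ has a uniform modulus of continuity on $|t|\le t_0/2$. Since $|\nabla f(0)|=\|\Sc\|_1\ge\eta$, the claim follows.
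\end{proof}

Near the strata of incompressible multicurves, $\|\Sc\|_1$ can be arbitrarily small, and Lemma \ref{drop} gives no uniform decrease. There we twist the thin tubes until a compressible geodesic crosses them almost perpendicularly. Lemma \ref{nehari} then shows that opening one of the tubes lowers the volume.

\begin{prop}\label{descent}
There is $c>0$ depending only on $\chi$ with the following property. If $\Sigma$ is compressible and $U(X,2)$ is free, then $V_R(Y)\le V_R(X)-c$ for some $Y\in U(X,2)$.
\end{prop}

\begin{proof}
Finitely many surfaces have a given $\chi$, so we may fix $\Sigma$. If the statement fails, there are manifolds $M_n$ with compressible boundary $\Sigma$, and free balls $U(X_n,2)$ on which $V_R\ge V_R(X_n)-1/n$. By (W1), after changing markings and passing to a subsequence, $X_n$ converges to a point $X_\infty\in\T_\alpha$. Here $\alpha=\{\alpha_1,\dots,\alpha_p\}$ is a multicurve, possibly empty.

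Let $V_n=\Vh-\Vh(X_\infty)$, computed for $M_n$. It is $b$-Lipschitz on $\overline\T$. On $U(X_n,2)$ it equals $V_R$ up to a constant, and
\begin{equation}\label{almostmin}V_n\ge-\epsilon_n\quad\text{on }U(X_n,2),\qquad\text{with }\epsilon_n\to0.\end{equation}

\emph{Step 1: opening the nodes.} Complete $\alpha$ to a pants decomposition. Let $Z(\ell,\theta)$ be the surface with lengths $\ell_j\in(0,\delta]$ and twists $\theta_j\in\mathbb R$ along the $\alpha_j$, and with the other Fenchel-Nielsen coordinates of $X_\infty$. Twists are measured in full turns. By (W1), these surfaces tend to $X_\infty$ as $\delta\to0$, uniformly in $\theta$. For small $\delta$ and large $n$, the curves $\alpha_j$ are short on $Z=Z(\ell,\theta)$, and $U(Z,1)\subset U(X_n,2)$.

On the collar of $\alpha_j$ write $\Sc=q\,du^2$, and let $q_j$ be the mean of $q$ on a horizontal circle. Since $\|\Sc\|_\infty\le C$, we have
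\begin{equation}\label{qj}|q_j|\le C\ell_j^2,\qquad q=q_j+O(e^{-2\pi s})\quad\text{for }s\ge1.\end{equation}
We claim that, with $K$ depending only on $X_\infty$,
\begin{equation}\label{deriv}\Big|\frac{\partial V_n}{\partial\ell_j}-\frac{\pi}{2\ell_j^2}\re q_j\Big|\le K\|\Sc\|_1.\end{equation}
Remove from $Z$ the annuli $\{s>1\}$ around the $\alpha_j$. What remains is a union of truncated right-angled hexagons. By the hexagon formulas, these depend smoothly on $\ell\in[0,\delta]^p$, up to and including $\ell_j=0$. Identify them by a smooth family of diffeomorphisms that are affine on the sides, and identify the annuli by affine stretches in $y$. These maps fit together for every fixed $\theta$.

They represent $\partial/\partial\ell_j$ by a Beltrami differential that is bounded by $K$ outside the annuli, and vanishes on the annuli other than the $j$-th. On the $j$-th annulus, of height $H=\pi/\ell_j-2$, it is $\frac{\pi}{2\ell_j^2H}\frac{d\bar u}{du}$. Now \eqref{deriv} follows from \eqref{var}.

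\emph{Step 2: the Schwarzian is small.} Fix a universal $s_1\ge1$ such that the error term in \eqref{qj} has norm at most $1/8$ for $s\ge s_1$. Outside the regions $\{s\ge s_1\}$, the injectivity radius of $Z$ has a lower bound depending only on $X_\infty$. By the mean value inequality we can choose $\eta\le1/(20K)$ such that $\|\Sc\|_1\le\eta$ implies $\|\Sc\|<1/2$ there.

Choose $\delta$ so small that $b\,d(Z,X_\infty)\le c(\eta)/2$ for all the surfaces $Z$. Then $V_n(Z)\le c(\eta)/2$. As soon as $\epsilon_n<c(\eta)/2$, Lemma \ref{drop} and \eqref{almostmin} give $\|\Sc\|_1\le\eta$ at every $Z$.

\emph{Step 3: choosing the twists.} Fix such an $n$ and a curve $\gamma$ that is compressible in $M_n$. It is not one of the $\alpha_j$, since the ball is free. Suppose that it crosses $\alpha_j$. Consider the signed length of the orthogonal projection of a lift of $\gamma$ to a lift of $\alpha_j$ that it crosses, divided by $\ell_j$. By \cite[Lemmas 3.1 and 3.5]{Min}, this number equals $\theta_j$, up to a universally bounded error and a constant that depends only on $\gamma$ and the marking.

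We can therefore fix $\theta$ so that all these projections have length at most $C\ell_j$, for every $\ell\in(0,\delta]^p$. Then $\gamma$ crosses $\alpha_j$ at an angle $\vartheta=O(\delta)$ from the vertical direction. By Clairaut's relation, $(\rho/|du|)\sin\vartheta$ is constant along each crossing. As $\rho/|du|$ is smallest on $\alpha_j$, we get $\vartheta=O(\delta)$ throughout the collar.

Now let $\ell$ be arbitrary. By Step 2, the point of $\gamma$ given by Lemma \ref{nehari} lies in the region $\{s\ge s_1\}$ of some $\alpha_j$. If $p=0$, this is already a contradiction. Otherwise, \eqref{qj} and \eqref{rho} give at that point
\[\frac12\le\re\Sc(\dot\gamma,\dot\gamma)\le-\re q_j\,\frac{|du|^2}{\rho^2}+C\delta+\frac18.\]
We may assume that $\delta$ was chosen with $C\delta\le1/8$. Since $\rho\ge\ell_j|du|$, it follows that $\re q_j\le-\ell_j^2/4$. By \eqref{deriv}, for every $\ell\in(0,\delta]^p$ there is an index $j$ with
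\begin{equation}\label{neg}\frac{\partial V_n}{\partial\ell_j}\le-\frac\pi8+\frac1{20}<-\frac13.\end{equation}

\emph{Step 4: conclusion.} For $0<\delta'<\delta$, let $\ell^*$ minimize $V_n(Z(\ell,\theta))+\frac14\sum\ell_j$ on $[\delta',\delta]^p$. For the index given by \eqref{neg}, this function has negative partial derivative at $\ell^*$. Hence $\ell_j^*=\delta$. Comparing with the corner $\ell'=(\delta',\dots,\delta')$,
\[V_n(Z(\ell^*,\theta))\le V_n(Z(\ell',\theta))+\frac{p\delta'}4-\frac\delta4.\]
As $\delta'\to0$, the right-hand side tends to $-\delta/4$. Since $\delta$ does not depend on $n$, this contradicts \eqref{almostmin} for large $n$.
\end{proof}

\subsection{Cutting along disks}
Let $m$ be a compressible multicurve. The components of $M_m$ are irreducible and their fundamental groups contain no $\mathbb Z^2$. So their boundary components have genus at least $2$.

A pants decomposition $P\supset m$ induces a pants decomposition $P_m$ of $\partial M_m$. It is obtained by deleting the curves that become trivial and identifying those that become parallel.

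\begin{lem}\label{cut}
Suppose that all curves of $m$ are short on $X$. Then there is a conformal structure $X'$ on $\partial M_m$ with
\[0\le V_C(M,X)-V_C(M_m,X')\le C|\chi|.\]
Moreover, every simple closed geodesic of $X$ disjoint from $m$ that survives in $\partial M_m$ satisfies $\ell(X')\le3\ell(X)$.
\end{lem}

\begin{proof}
For each curve of $m$, normalize as in Lemma \ref{tube}(1), and take the hyperbolic plane bounded by the unit circle. The translates of these circles are disjoint. So the planes project to disjoint totally geodesic disks that compress $m$. Since $\{1/2\le|z|\le2\}\subset\Omega$, each plane meets the convex hull of $\Lambda$ in a non-empty set of area at most $C$.

Cut $M$ along these disks and glue a half-space to each new face. The components $M'$ of the result are complete hyperbolic manifolds. Their conformal boundary is $X$ cut along the circles and capped with round disks, and this defines $X'$.

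The convex core of $M$ is cut into compact convex pieces $N\subset M'$, one in each component. So $M'$ is convex co-compact and $N$ contains its convex core. (This core is a closed geodesic if $M'$ is a solid torus. If $M'$ is a ball, we take any point of $N$.) This gives the first inequality.

Let $r$ be the distance from the core of $M'$. Where $r>0$, convexity gives $\Delta r\ge2\tanh r$. The Lipschitz vector field $\tanh(r)\nabla r$ has norm at most $1$, vanishes on the core, and has divergence at least $1$ outside it. Hence $\operatorname{Vol}(N)-V_C(M')\le\operatorname{Area}(\partial N)$. These areas add up to at most $2\pi|\chi|+C|m|$, which gives the second inequality.

A simple geodesic disjoint from $m$ avoids the collars. By \eqref{rho}, it stays at distance at least $\log2$ from the circles. By the Schwarz lemma, the hyperbolic metric of $X'$ along it is at most $\coth(\frac12\log2)\rho=3\rho$.
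\end{proof}

\begin{lem}\label{lift}
Let $\gamma$ be a compressible curve, $P\ni\gamma$ a pants decomposition of $\Sigma$, and $Q'$ a pants decomposition of $\partial M_\gamma$. Then there is a pants decomposition $Q\ni\gamma$ with $Q_\gamma=Q'$ and $d_{\mathcal P}(P,Q)\le B\,d_{\mathcal P}(P_\gamma,Q')$.
\end{lem}

\begin{proof}
It suffices to treat the case where $Q'$ is adjacent to $P_\gamma$. Some $Q\ni\gamma$ with $Q_\gamma=Q'$ exists: isotope $Q'$ off the capping disks and complete $Q'\cup\{\gamma\}$ to a pants decomposition. It is at finite distance from $P$.

There are finitely many pairs $(P,\gamma)$ up to homeomorphisms of $\Sigma$. For each pair, the neighbors of $P_\gamma$ form finitely many orbits under the Dehn twists along the curves of $P_\gamma$. These twists are induced by twists along curves of $P$, which fix $P$ and $\gamma$. So only finitely many distances need to be bounded.
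\end{proof}

\subsection{The two-sided estimate}

\begin{thm}\label{main}
For every convex co-compact $M$ and every $X\in\T$,
\[\Phi_a(X)-B\le\Vt(X)\le\Phi_b(X)+B,\]
where $b=C\sqrt{|\chi|}$ and $a,B>0$ depend only on $\chi$. The same estimates hold for $V_C(X)$.
\end{thm}

\begin{proof}
By Theorems \ref{compare} and \ref{lip}, it suffices to treat $\Vh$. For a pants decomposition $P$ put $v_M(P)=\Vh(N_P)$, with $v=0$ for the empty manifold. By those theorems and (W2),
\begin{equation}\label{v1}|v_M(P)-V_C(X)|\le B\quad\text{whenever $P$ has length bounded in terms of $\chi$ on }X.\end{equation}
Apply Lemma \ref{cut} to a surface on which all curves of $P$ are short. With \eqref{v1} for both $M$ and $M_m$, it gives
\begin{equation}\label{v2}|v_M(P)-v_{M_m}(P_m)|\le B\quad\text{for every compressible }m\subset P.\end{equation}
Suppose that $Q\supset m$ has bounded length on $Y\in\T_m$. By the Schwarz lemma, $Q_m$ has bounded length on $Y^\bullet$. Hence
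\begin{equation}\label{v3}d(Y,N_Q)\le B,\qquad|v_M(Q)-V_C(M_m,Y^\bullet)|\le B.\end{equation}
Every $Y\in\T_m$ has such a $Q$ by (W3), and every $Q\supset m$ arises from some $Y\in\T_m$.

The upper bound follows from \eqref{v3} and the inequality $\Vh(X)\le v_M(Q)+b\,d(X,N_Q)$. By (W2)--(W4) and \eqref{v3}, the lower bound follows from the next claim.

\smallskip
\emph{Claim. For every $P$ there is a pants decomposition $Q$, containing a reducing multicurve, with}
\[v_M(P)\ge v_M(Q)+a\,d_{\mathcal P}(P,Q)-B.\]

We argue by induction on $|\chi|$. If $\Sigma$ is incompressible, the empty multicurve is reducing and we take $Q=P$.

Otherwise, start from a point $X_0\in\T$ within distance $1$ of $N_P$. As long as $U(X_i,2)$ is free, let $X_{i+1}$ be the point given by Proposition \ref{descent}. Then $\Vh(X_{i+1})\le\Vh(X_i)-c$. Since $\Vh\ge-C|\chi|$, the process stops after some number $n$ of steps. Some point $X_*\in U(X_n,2)$ then has a short compressible curve $\gamma$, and
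\[d(X_0,X_*)\le2n+2,\qquad\Vh(X_*)\le\Vh(X_0)-cn+2b.\]
By (W3), choose $P^*\ni\gamma$ of bounded length on $X_*$. By (W2) and (W4),
\begin{equation}\label{first}v_M(P)\ge v_M(P^*)+a\,d_{\mathcal P}(P,P^*)-B.\end{equation}
If $M_\gamma$ is empty, then $\{\gamma\}$ is reducing and we take $Q=P^*$.

If not, $|\chi(\partial M_\gamma)|=|\chi|-2$. Apply the inductive hypothesis to $M_\gamma$ and $P^*_\gamma$. It gives a pants decomposition $Q'$ containing a multicurve $m'$ that is reducing for $M_\gamma$. Let $Q\ni\gamma$ be the lift of $Q'$ given by Lemma \ref{lift}, applied to $P^*$. For each curve of $m'$, choose a curve of $Q$ that induces it. Together with $\gamma$, these form a compressible multicurve $m\subset Q$ with $M_m=(M_\gamma)_{m'}$. So $m$ is reducing. Using \eqref{v2} twice, and adjusting $a$ and $B$,
\[v_M(P^*)\ge v_{M_\gamma}(Q')+a\,d_{\mathcal P}(P^*_\gamma,Q')-B\ge v_M(Q)+a\,d_{\mathcal P}(P^*,Q)-B.\]
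Adding \eqref{first} proves the claim.
\end{proof}

\begin{cor}\label{handle}
Let $M$ be a handlebody of genus $g\ge2$. Let $\mathcal R$ be the union of the strata of the compressible multicurves that cut $M$ into solid tori and balls. Then
\[a\,d(X,\mathcal R)-B\le\Vt(X)\le C\sqrt g\,d(X,\mathcal R)+Cg,\]
and the same estimates hold for $V_C(X)$.
\end{cor}

\begin{proof}
Cutting a handlebody along disks produces handlebodies. So $m$ is reducing exactly when $M_m$ is empty, and $\Phi_t(X)=t\,d(X,\mathcal R)$. The lower bound is then Theorem \ref{main}.

For the upper bound, let $Y\in\mathcal R$. Lemma \ref{cut} gives $V_C\le Cg$ at all points of $\T$ close enough to $Y$. By Theorems \ref{compare} and \ref{lip}, $\Vh(Y)\le Cg$, and hence $\Vh(X)\le b\,d(X,Y)+Cg$. The same two theorems allow us to replace $\Vh$ by $\Vt$ or $V_C$.
\end{proof}

\end{document}
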